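\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,top=2.5cm,right=3cm,bottom=2.5cm]{geometry}

\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\Fano}{Fano}
\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathbb{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[The rainbow Erd\H{o}s-Rothschild theorem for the Fano plane]{A short proof of the rainbow Erd\H{o}s-Rothschild theorem for the Fano plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Contiero, Hoppen, Lefmann and Odermann proved that, for large $r$ and $n$, the balanced complete bipartite $3$-uniform hypergraph has more $r$-edge-colorings without a rainbow Fano plane than any other $3$-uniform hypergraph on $n$ vertices. We give a short, self-contained proof of this theorem, based on counting and averaging. It requires fewer colors, and its lower bound on $n$ does not depend on $r$.
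\end{abstract}

\maketitle

\section{Introduction}

Erd\H{o}s and Rothschild~\cite{Erd74} asked which graph on $n$ vertices has the most edge-colorings without a monochromatic clique of a given order. Their question is a colored relative of the Tur\'an problem, which asks for the largest number $\ex(n,F)$ of edges in an $n$-vertex graph or hypergraph containing no copy of $F$. Such an extremal configuration may be colored at will, so it has $r^{\ex(n,F)}$ admissible colorings with $r$ colors. For cliques and large $n$, this is optimal when $r\in\{2,3\}$, by the work of Yuster~\cite{Yuster} and of Alon, Balogh, Keevash and Sudakov~\cite{ABKS}.

One may instead forbid \emph{rainbow} copies of $F$, in which no two edges have the same color. Then the Tur\'an configuration tends to be optimal when $r$ is large. For cliques this was shown in~\cite{HLO17} with the regularity method. Containers were later applied to rainbow triangles~\cite{BL} and to rainbow copies of $K_4$~\cite{HHMS}, and random host graphs are studied in~\cite{CLZ}.

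This paper is about the \emph{Fano plane}, the $3$-uniform hypergraph with seven points and seven lines in which any two points lie on exactly one line. All hypergraphs below are $3$-uniform. A hypergraph is \emph{bipartite} if its vertex set has a partition into two classes, neither of which contains a hyperedge. Let $B_n$ be the complete bipartite hypergraph on $n$ vertices whose class sizes differ by at most one. De Caen and F\"uredi~\cite{dCF} showed that the Fano plane has Tur\'an density $3/4$. F\"uredi and Simonovits~\cite{FS} and Keevash and Sudakov~\cite{KS} proved that $B_n$ is its only extremal hypergraph for large $n$, and Bellmann and Reiher~\cite{BR} extended this to $n\geq 8$. Colorings without monochromatic Fano planes were counted in~\cite{LPRS}.

An \emph{$r$-coloring} of a hypergraph $H=(V,E)$ is a map $E\to\{1,\dots,r\}$. It is \emph{$F^R$-free} if no copy of the Fano plane in $H$ is rainbow. We write $c_{r,F^R}(H)$ for the number of such colorings. Contiero, Hoppen, Lefmann and Odermann~\cite{CHLO} proved that $B_n$ is the unique maximizer of this quantity among $n$-vertex hypergraphs whenever $n\geq n_0(r)$ and
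\[
r\geq r_0=6^{492^{64}\cdot(37\cdot 16^3\cdot 1406^9)^{63}}.
\]
Their proof first obtains an approximate bipartition from the weak hypergraph regularity lemma, an embedding lemma, and a quantitative stability theorem established in a separate paper~\cite{HLO20}. It then reaches the exact result through a case analysis of colored link graphs.

We give a proof that needs none of these ingredients. Since $r_0>10^{10^{2000}}$, the following statement contains the theorem of~\cite{CHLO}.

\begin{theorem}\label{thm:main}
Let $r\geq 10^{10^{10}}$ and $n\geq 10^{105}$. Every $3$-uniform hypergraph $H$ on $n$ vertices satisfies
\[
c_{r,F^R}(H)\leq r^{\ex(n,\Fano)},
\]
with equality if and only if $H$ is isomorphic to $B_n$.
\end{theorem}

The proof looks at one coloring at a time. Call a hyperedge \emph{heavy} if its color is frequent at one of its three pairs, and \emph{light} otherwise. Heavy hyperedges are cheap to count, because a pair has only boundedly many frequent colors. Light hyperedges form few Fano planes, because most of these planes would be rainbow. We show that if $H$ is not bipartite, then in every $F^R$-free coloring some vertex lies in noticeably fewer light hyperedges than a vertex of $B_n$ lies in hyperedges. Deleting one vertex at a time then gives the theorem.

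Several ideas come from earlier work. The vertex deletion scheme is that of~\cite{ABKS}, also used in~\cite{CHLO}, and our heavy and light hyperedges are a variant of the abundant and rare colors of~\cite{CHLO}. Counting non-rainbow copies in a locally bounded coloring is a standard technique; see~\cite{AJMP,KKKO}. Our Lemma~\ref{lem:stab} is a robust and explicit form of the minimum degree theorem of~\cite{FS}. Its proof uses the two ways of finding a Fano plane from~\cite{dCF,FS,KS}, and ends by classifying vertices according to their links, in the spirit of~\cite{FS,KS}. The difference lies in how the bipartition is found. Those papers analyze the link multigraph of a tetrahedron, whereas we obtain one class directly, as an intersection of six neighborhoods of pairs.

Section~\ref{sec:tools} contains notation and two short lemmas. The stability result is proved in Section~\ref{sec:stab}, and Theorem~\ref{thm:main} is deduced in Section~\ref{sec:main}. In Section~\ref{sec:final} we observe that, for $r\geq r_0$, the conclusion holds for every $n\geq 8$.

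\section{Notation and tools}\label{sec:tools}

Throughout the paper we fix
\[
\eps=10^{-8}\qquad\text{and}\qquad K=10^{26}.
\]
We write $uvw$ for $\{u,v,w\}$. A complete bipartite hypergraph with classes of sizes $s$ and $n-s$ has $s(n-s)(n-2)/2$ hyperedges. Hence $B_n$ is the only bipartite hypergraph on $n$ vertices with at least
\[
b(n)=\frac{n-2}{2}\left\lfloor\frac{n^2}{4}\right\rfloor
\]
hyperedges. The difference $b(n)-b(n-1)$ equals $3n(n-2)/8$ for even $n$ and $(n-1)(3n-5)/8$ for odd $n$, so
\begin{equation}\label{eq:b}
b(n)-b(n-1)\geq 3n^2/8-n.
\end{equation}

\subsection{Colorings and the Fano plane}

Recall that the Fano plane is not bipartite. Its points may be labeled $a_1,a_2,a_3,d,x_1,x_2,x_3$ so that its lines are
\begin{equation}\label{eq:fano}
a_2a_3x_1,\quad a_1a_3x_2,\quad a_1a_2x_3,\quad a_1dx_1,\quad a_2dx_2,\quad a_3dx_3,\quad x_1x_2x_3.
\end{equation}

\begin{definition}
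Given a coloring of an $n$-vertex hypergraph, a hyperedge $e$ is \emph{heavy} if some pair of vertices of $e$ lies in at least $n/K$ other hyperedges with the same color as $e$. Otherwise $e$ is \emph{light}.
\end{definition}

\begin{lemma}\label{lem:few}
Consider an $F^R$-free coloring of a hypergraph $H=(V,E)$ on $n\geq K$ vertices, and let $I$ be any set of three points of the Fano plane. Every map $I\to V$ has at most $\eps^3n^4$ extensions to all seven points that send each line to a hyperedge of $H$, and each line other than $I$ to a light hyperedge.
\end{lemma}

\begin{proof}
Such an extension is injective, as any two points lie on a line. Its image is not rainbow, so two lines $\ell,\ell'$ receive the same color. Their symmetric difference has four points, so it contains a point $p\notin I$, say $p\in\ell\setminus\ell'$. In particular $\ell\neq I$.

Fix $\ell,\ell'$ and $p$, and choose the images of the three points outside $I\cup\{p\}$, in at most $n^3$ ways. This determines the color of the image of $\ell'$. The image of $p$ must now complete a given pair to a light hyperedge of that color, which leaves at most $n/K+1\leq 2n/K$ choices. There are $21$ pairs of lines, so the total is at most $42n^4/K\leq\eps^3n^4$.
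\end{proof}

\subsection{Links and neighborhoods}

Let $G$ be a hypergraph on a set $V$ of $n$ vertices. For $S\subseteq V^j$, let $\mu(S)=|S|/n^j$ be the \emph{measure} of $S$. Define
\[
L(v)=\{(u,w)\in V^2\colon uvw\in E(G)\},\qquad N(u,v)=\{w\in V\colon uvw\in E(G)\}.
\]
A triple with a repeated vertex is never a hyperedge. Note that $\mu(L(v))$ is the average of $\mu(N(u,v))$ over $u\in V$. For $X,Y,Z\subseteq V$, let $g(X,Y,Z)$ be the measure of the set of triples in $X\times Y\times Z$ that form a hyperedge of $G$, and let $\bar g(X,Y,Z)$ be the measure of the remaining triples in $X\times Y\times Z$.

\begin{lemma}\label{lem:link}
If $\mu(L(v))\geq 3/4-\eps$, then all sets $S,T\subseteq V$ satisfy
\[
2\mu(S)\mu(T)-\mu(S\cap T)^2\leq \tfrac14+\eps+2\mu\bigl(L(v)\cap(S\times T)\bigr).
\]
\end{lemma}

\begin{proof}
The left-hand side is the measure of $(S\times T)\cup(T\times S)$. The part of this set outside $L(v)$ has measure at most $1/4+\eps$. By symmetry, the part inside $L(v)$ has measure at most $2\mu(L(v)\cap(S\times T))$.
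\end{proof}

\section{A stability result for a single $F^R$-free coloring}\label{sec:stab}

\begin{lemma}\label{lem:stab}
Let $H=(V,E)$ be a hypergraph on $n\geq K$ vertices. Suppose that $H$ has an $F^R$-free coloring in which every vertex lies in at least $(3/4-\eps)n^2/2$ light hyperedges. Then $H$ is bipartite.
\end{lemma}

The idea is as follows. Four vertices can be split into two pairs in three ways, and each way gives a set, the common neighborhood of the two pairs. By~\eqref{eq:fano}, a hyperedge with one vertex in each of these sets completes a Fano plane. We choose the four vertices so that none of the sets is tiny and their measures add up to about $3/2$. Lemma~\ref{lem:link} then forces the three sets to be nearly equal. In $B_n$, this happens when three of the four vertices lie in one class and the last lies in the other.

\begin{proof}[Proof of Lemma~\ref{lem:stab}]
Let $G$ be the hypergraph of light hyperedges. The symbols $L$, $N$, $g$ and $\bar g$ refer to $G$, so that $\mu(L(v))\geq 3/4-\eps$ for all $v\in V$. Set $\theta=250\eps$ and $\delta=10^{-4}$.

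\begin{claim}\label{cl:three}
There are sets $X,Y,Z\subseteq V$, each of measure at least $\eps/3$, such that
\[
\mu(X)+\mu(Y)+\mu(Z)\geq\tfrac32-\theta\qquad\text{and}\qquad g(X,Y,Z)\leq 2\eps^2.
\]
\end{claim}

\begin{proof}
Choose $a_2,a_3\in V$ with $\mu(N(a_2,a_3))$ as large as possible. By averaging, there is a vertex $a_1$ with $\mu(N(a_1,a_2))+\mu(N(a_1,a_3))\geq 3/2-2\eps$. Put
\[
U_1=N(a_2,a_3),\qquad U_2=N(a_1,a_3),\qquad U_3=N(a_1,a_2),
\]
and $u_i=\mu(U_i)$. Exchanging $a_2$ and $a_3$ if necessary, we have $1\geq u_1\geq u_2\geq u_3$ and $u_2+u_3\geq 3/2-2\eps$. Thus $u_2\geq 3/4-\eps$ and $u_3>1/3$. Moreover,
\begin{equation}\label{eq:convex}
\frac1{u_1}+\frac1{u_2}+\frac1{u_3}\leq\frac{2}{u_2}+\frac{1}{3/2-2\eps-u_2}\leq 4+9\eps,
\end{equation}
because the middle expression is convex in $u_2$, and the last inequality holds at $u_2=3/4-\eps$ and at $u_2=1$.

For $d\in V$, define
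\[
X_i(d)=U_i\cap N(a_i,d),\qquad t_i(d)=1-\frac{\mu(X_i(d))}{u_i}\in[0,1],
\]
\[
f(d)=t_1(d)+t_2(d)+t_3(d)+\eps^{-2}g\bigl(X_1(d),X_2(d),X_3(d)\bigr).
\]
Let $\EE$ denote the average over $d\in V$. Then
\begin{equation}\label{eq:t}
\EE\, t_i=\frac{\mu\bigl((V\times U_i)\setminus L(a_i)\bigr)}{u_i}\leq\frac{1/4+\eps}{u_i}.
\end{equation}
By~\eqref{eq:fano} and Lemma~\ref{lem:few} with $I=\{a_1,a_2,a_3\}$, we have $\EE\, g(X_1,X_2,X_3)\leq\eps^3$. Together with~\eqref{eq:convex} and~\eqref{eq:t}, this gives
\begin{equation}\label{eq:f}
\EE f\leq(1/4+\eps)(4+9\eps)+\eps\leq 1+8\eps.
\end{equation}

We must avoid the sets $P_i=\{d\colon t_i(d)\geq 1-\eps\}$, on which $X_i(d)$ is tiny. Since $1/u_1\geq1$, Markov's inequality, \eqref{eq:convex} and~\eqref{eq:t} yield
\[
\mu(P_2)+\mu(P_3)\leq\frac{(1/4+\eps)(3+9\eps)}{1-\eps}<0.76.
\]
Next, let $\rho=\mu(P_1)$. We have $\mu(L(a_1)\cap(P_1\times U_1))\leq\eps$ by the definition of $P_1$. Since $u_1\geq0.74$, Lemma~\ref{lem:link} gives $\rho(1.48-\rho)\leq 1/4+3\eps$. This fails for $\rho=0.2$ and for $\rho=1$, and hence, by concavity, for all values in between. So $\rho<0.2$, and the complement of $P=P_1\cup P_2\cup P_3$ has measure greater than $1/25$.

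On $P$ we have $f\geq1-\eps$. Hence some $d\notin P$ satisfies $f(d)\leq1+225\eps$, since otherwise $\EE f\geq 1-\eps+226\eps/25$, contrary to~\eqref{eq:f}. For this $d$, each set $X_i(d)$ has measure at least $\eps u_i\geq\eps/3$, and $g(X_1(d),X_2(d),X_3(d))\leq\eps^2f(d)\leq2\eps^2$. Finally,
\[
\sum_{i=1}^3\mu(X_i(d))=\sum_{i=1}^3u_i\bigl(1-t_i(d)\bigr)\geq u_1+u_2+u_3-u_1f(d)\geq u_2+u_3-225\eps\geq\tfrac32-\theta.\qedhere
\]
\end{proof}

Fix such sets, and let $A=X\cap Y\cap Z$ and $B=V\setminus A$.

\begin{claim}\label{cl:half}
We have $|\mu(A)-1/2|\leq\delta$.
\end{claim}

\begin{proof}
Denote the measures of $X,Y,Z$ by $x,y,z$, where we may assume $x\geq y\geq z$, and let $w=\mu(X\cap Y)$. By averaging, some $v\in Z$ has $\mu(L(v)\cap(X\times Y))\leq 6\eps$, and some $v'\in Y$ has $\mu(L(v')\cap(X\times Z))\leq6\eps$. Applying Lemma~\ref{lem:link} to $v,X,Y$ and to $v',X\cap Y,Z$, we obtain
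\begin{equation}\label{eq:two}
2xy-w^2\leq\tfrac14+\theta\qquad\text{and}\qquad 2wz-\mu(A)^2\leq\tfrac14+\theta.
\end{equation}
Note that $2xy\geq1/2-\theta$. This is clear if $y\geq1/2$, and otherwise it follows from $2xy=(x+2y-1)+(1-x)(1-2y)$.

The first inequality in~\eqref{eq:two} now gives $w^2\geq1/4-2\theta$, so $w\geq1/2-3\theta$. It also gives $xw\leq xy\leq 2xy-w^2\leq1/4+\theta$, so $x\leq1/2+6\theta$. Consequently $z\geq3/2-\theta-2x\geq1/2-13\theta$. The second inequality in~\eqref{eq:two} then gives $\mu(A)^2\geq1/4-17\theta$. Thus $1/2-18\theta\leq\mu(A)\leq x\leq1/2+6\theta$, and $18\theta<\delta$.
\end{proof}

\begin{claim}\label{cl:types}
For every $v\in V$ there is $C\in\{A,B\}$ with $\mu(C^2\setminus L(v))\leq 0.01$.
\end{claim}

\begin{proof}
Since $g(A,A,A)\leq2\eps^2$ and $\mu(A)^2\geq1/4-\delta$, the degree condition implies
\begin{equation}\label{eq:cross}
\bar g(A,B,V)\leq\bar g(A,V,V)-\bar g(A,A,A)\leq\mu(A)\bigl(\tfrac14+\eps-\mu(A)^2\bigr)+2\eps^2\leq\delta.
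\end{equation}
Fix $v$, and let $\alpha=\mu(L(v)\cap A^2)$ and $\beta=\mu(L(v)\cap B^2)$. The sextuples $(p,p',q,q',s,s')$ with
\[
(p,p')\in L(v)\cap A^2,\qquad(q,q')\in L(v)\cap B^2,\qquad(s,s')\in L(v)
\]
form a set of measure at least $\alpha\beta(3/4-\eps)$. If all four triples $pqs$, $pq's'$, $p'qs'$, $p'q's$ are hyperedges of $G$, then they form a Fano plane with $vpp'$, $vqq'$, $vss'$. By Lemma~\ref{lem:few}, applied with $v,p,q$ fixed and summed over $p$ and $q$, this happens on a set of measure at most $\eps^3$. By~\eqref{eq:cross}, each of the four triples fails to be a hyperedge of $G$ on a set of measure at most $\delta$. Hence $\alpha\beta(3/4-\eps)\leq4\delta+\eps^3$, and $\alpha\beta\leq0.0006$.

On the other hand, $\alpha+\beta\geq3/4-\eps-2\mu(A)\mu(B)\geq1/4-\eps$. The larger of $\alpha$ and $\beta$ is therefore at least $0.12$, so the smaller is at most $0.005$, and so the larger is in fact at least $0.244$. As $A^2$ and $B^2$ have measure less than $0.251$, the claim follows.
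\end{proof}

Partition $V$ into classes $V_A$ and $V_B$ by placing each vertex in a class $V_C$ with $C$ as in Claim~\ref{cl:types}. Suppose that a hyperedge $x_1x_2x_3$ of $H$, light or heavy, lies inside $V_C$. Each of the first six triples in~\eqref{eq:fano} fails to be light for a set of quadruples $(a_1,a_2,a_3,d)\in C^4$ of measure at most $0.01$. So all six are light for a set of quadruples of measure at least
\[
(1/2-\delta)^4-0.06>0.002>\eps^3.
\]
This contradicts Lemma~\ref{lem:few} with $I=\{x_1,x_2,x_3\}$. Hence $H$ is bipartite.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Fix $r\geq10^{10^{10}}$, set $n_1=10^{35}$, and abbreviate $c_{r,F^R}(H)$ to $c(H)$.

\begin{lemma}\label{lem:delete}
If $H=(V,E)$ is a non-bipartite hypergraph on $n\geq n_1$ vertices, then
\[
c(H)\leq r^{b(n)-b(n-1)-1}\max_{v\in V}c(H-v).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:stab}, in each $F^R$-free coloring of $H$ some vertex $v$ lies in fewer than $(3/4-\eps)n^2/2$ light hyperedges. We count the colorings in which a given vertex $v$ has this property.

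First color $H-v$, in at most $c(H-v)$ ways. For each pair $uw$ of vertices other than $v$, this determines the set $\Lambda_{uw}$ of colors that appear on at least $n/K$ hyperedges of $H-v$ containing $uw$. Clearly $|\Lambda_{uw}|\leq K$. Next, for each $u\neq v$, specify a set $\Lambda_u$ of $K$ colors that includes every color appearing on at least $n/K$ hyperedges of $H$ containing $uv$. This can be done in at most $r^{Kn}$ ways. Then specify which hyperedges at $v$ are heavy, in at most $2^{n^2/2}$ ways.

A heavy hyperedge $uvw$ has its color in $\Lambda_{uw}\cup\Lambda_u\cup\Lambda_w$, so it has at most $3K$ possible colors. A light one has at most $r$. Since $6K\leq10^{50}\leq r^{\eps/2}$, the number of colorings under consideration is at most
\[
c(H-v)\cdot r^{Kn}\cdot(6K)^{n^2/2}\cdot r^{(3/4-\eps)n^2/2}\leq c(H-v)\cdot r^{3n^2/8-\eps n^2/4+Kn}.
\]
Summing over $v$ costs a factor $n\leq r^n$. As $\eps n/4\geq K+3$, we have
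\[
3n^2/8-\eps n^2/4+(K+1)n\leq3n^2/8-n-1,
\]
and the lemma follows from~\eqref{eq:b}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A bipartite hypergraph $H$ on $n$ vertices contains no Fano plane. Hence $c(H)=r^{|E(H)|}\leq r^{b(n)}$, with equality exactly when $H$ is isomorphic to $B_n$.

Write the maximum of $c(H)$ over all $n$-vertex hypergraphs as $r^{b(n)+m(n)}$, so that $0\leq m(n)\leq\binom n3$. By Lemma~\ref{lem:delete}, every non-bipartite $H$ on $n\geq n_1$ vertices satisfies
\begin{equation}\label{eq:rec}
c(H)\leq r^{b(n)+m(n-1)-1}.
\end{equation}
Thus $m(n)\leq\max\{0,m(n-1)-1\}$ for $n\geq n_1$, and so $m(n)=0$ for all $n\geq n_1+\binom{n_1}3$. For $n\geq n_1^3=10^{105}$, inequality~\eqref{eq:rec} now shows that every non-bipartite $H$ has $c(H)\leq r^{b(n)-1}$. So $B_n$ is the unique maximizer.

Finally, every hypergraph $H$ without a Fano plane has $c(H)=r^{|E(H)|}$. What we have proved therefore also gives $\ex(n,\Fano)=b(n)$.
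\end{proof}

\section{Final remarks and open problems}\label{sec:final}

Because the bound on $n$ in Theorem~\ref{thm:main} is independent of $r$, only finitely many values of $n$ remain. For large $r$, these can be handled by choosing one hyperedge of each color, as in anti-Ramsey theory~\cite{ESS}. Here we do need the theorem of Bellmann and Reiher~\cite{BR}: for $n\geq8$, the only $n$-vertex hypergraph with at least $b(n)$ hyperedges and no Fano plane is $B_n$.

\begin{corollary}
If $r\geq10^{10^{318}}$, and in particular if $r\geq r_0$, then the conclusion of Theorem~\ref{thm:main} holds for every $n\geq8$.
\end{corollary}

\begin{proof}
Let $8\leq n<10^{105}$, and let $H$ be an $n$-vertex hypergraph not isomorphic to $B_n$. Suppose that some $F^R$-free coloring of $H$ uses at least $b(n)$ colors. Any choice of one hyperedge of each color contains no Fano plane, and so is a copy of $B_n$. Some color is repeated, so two of these copies differ by the exchange of one hyperedge. This is impossible: the complement of $B_n$ consists of two disjoint cliques, each on at least four vertices, and such an exchange makes it connected.

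Hence every $F^R$-free coloring uses fewer than $b(n)$ colors. With $t=\binom n3<10^{315}$, there are at most $t^t<r$ partitions of $E(H)$ into color classes. Therefore $c_{r,F^R}(H)\leq t^tr^{b(n)-1}<r^{b(n)}$.
\end{proof}

The bound $n\geq8$ cannot be lowered, since there are two extremal hypergraphs for the Fano plane on seven vertices~\cite{BR}.

The least admissible number of colors remains open. As noted in~\cite{CHLO}, colorings of the complete hypergraph with six colors show that $r\geq11$ is necessary for large $n$, and it may be that $r\geq11$ suffices. We have not optimized our constants. However, the argument needs $r^{\eps}>6K$, so reaching such small values of $r$ would require a finer count of the colors available to heavy hyperedges.

\begin{thebibliography}{99}

\bibitem{ABKS} N. Alon, J. Balogh, P. Keevash and B. Sudakov, \emph{The number of edge colorings with no monochromatic cliques}, J. London Math. Soc. \textbf{70} (2004), 273--288.

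\bibitem{AJMP} N. Alon, T. Jiang, Z. Miller and D. Pritikin, \emph{Properly colored subgraphs and rainbow subgraphs in edge-colorings with local constraints}, Random Structures Algorithms \textbf{23} (2003), 409--433.

\bibitem{BL} J. Balogh and L. Li, \emph{The typical structure of Gallai colorings and their extremal graphs}, arXiv:1812.07747.

\bibitem{BR} L. Bellmann and C. Reiher, \emph{Tur\'an's theorem for the Fano plane}, Combinatorica \textbf{39} (2019), 961--982.

\bibitem{dCF} D. de Caen and Z. F\"uredi, \emph{The maximum size of $3$-uniform hypergraphs not containing a Fano plane}, J. Combin. Theory Ser. B \textbf{78} (2000), 274--276.

\bibitem{CLZ} M. Cao, M. Lu and H. Zhang, \emph{Entropy transference for rainbow-$H$-free colourings of random graphs}, arXiv:2608.04845.

\bibitem{CHLO} L. de Oliveira Contiero, C. Hoppen, H. Lefmann and K. Odermann, \emph{The rainbow Erd\H{o}s-Rothschild problem for the Fano plane}, arXiv:2006.00292.

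\bibitem{Erd74} P. Erd\H{o}s, \emph{Some new applications of probability methods to combinatorial analysis and graph theory}, Proceedings of the Fifth Southeastern Conference on Combinatorics, Graph Theory and Computing, Boca Raton, 1974, 39--51.

\bibitem{ESS} P. Erd\H{o}s, M. Simonovits and V. T. S\'os, \emph{Anti-Ramsey theorems}, Infinite and Finite Sets, Colloq. Math. Soc. J\'anos Bolyai \textbf{10}, North-Holland, 1975, 633--643.

\bibitem{FS} Z. F\"uredi and M. Simonovits, \emph{Triple systems not containing a Fano configuration}, Combin. Probab. Comput. \textbf{14} (2005), 467--484.

\bibitem{HHMS} H. H\`an, C. Hoppen, N. M. M\"uller and D. R. Schmidt, \emph{Maximum number of edge colorings avoiding rainbow copies of $K_4$}, arXiv:2503.19244.

\bibitem{HLO17} C. Hoppen, H. Lefmann and K. Odermann, \emph{A rainbow Erd\H{o}s-Rothschild problem}, SIAM J. Discrete Math. \textbf{31} (2017), 2647--2674.

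\bibitem{HLO20} C. Hoppen, H. Lefmann and K. Odermann, \emph{A note on a stability result for the Fano plane}, arXiv:2004.11828.

\bibitem{KS} P. Keevash and B. Sudakov, \emph{The Tur\'an number of the Fano plane}, Combinatorica \textbf{25} (2005), 561--574.

\bibitem{KKKO} J. Kim, D. K\"uhn, A. Kupavskii and D. Osthus, \emph{Rainbow structures in locally bounded colourings of graphs}, arXiv:1805.08424.

\bibitem{LPRS} H. Lefmann, Y. Person, V. R\"odl and M. Schacht, \emph{On colourings of hypergraphs without monochromatic Fano planes}, Combin. Probab. Comput. \textbf{18} (2009), 803--818.

\bibitem{Yuster} R. Yuster, \emph{The number of edge colorings with no monochromatic triangle}, J. Graph Theory \textbf{21} (1996), 441--452.

\end{thebibliography}

\end{document}
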